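\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\begin{document}
\begin{frontmatter}
\title{A sharp bracket condition for degenerate reflected diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider reflected diffusions $(X,S)$ in which $X$ is elliptic, while the spin $S$ has no noise of its own and may move only when $X$ is on the boundary. We prove that stationary densities are smooth up to the boundary if the vector fields that move $S$ are bracket generating on every set that supports an $H^1$ function. No finite type assumption is made. When the fields are analytic in the spin, this condition is necessary and sufficient for compactness of the Green operator.

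For spinning Brownian motion with normal reflection we also describe what happens when the condition fails. The density of the spin is continuous if each of a family of Steklov--Dirichlet eigenvalues exceeds a corresponding codimension, and it is unbounded if one of them is smaller.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $D\subset\RR^n$ be a bounded, connected $C^\infty$ domain, and let $M$ be $\RR^p$ or a closed Riemannian manifold of dimension $p$. We study the process $(X_t,S_t)$ in $\overline D\times M$ that solves
\begin{equation}\label{eq:sde}
\left\{\begin{aligned}
dX_t&=\sigma(X_t,S_t)\,dB_t+b(X_t,S_t)\,dt+\gamma(X_t,S_t)\,dL_t,\\
dS_t&=V(X_t,S_t)\,dL_t+W(X_t,S_t)\,dt,
\end{aligned}\right.
\end{equation}
where $B$ is an $n$-dimensional Brownian motion and $L$ is the local time of $X$ on $\partial D$. We call $S$ the spin. We assume the following throughout.
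\begin{itemize}
\item All coefficients are $C^\infty$, and $V(x,\cdot)$ and $W(x,\cdot)$ are vector fields on $M$.
\item The matrix $a=\sigma\sigma^T$ is positive definite.
\item $\gamma\cdot\vec n>0$, where $\vec n$ is the inward unit normal. Multiplying $\gamma$ and $V$ by the same positive function changes $L$ but not $(X,S)$. We use this to arrange that $\gamma=a\vec n+\tau$, with $\tau$ tangent to $\partial D$.
\end{itemize}
The equation is well posed up to a possible explosion of $S$; see \cite{DI} and \cite[Theorem 2.1]{Du1}.

The main example is Duarte's \textbf{spinning Brownian motion (SBM)} \cite{Du1}, in which
\begin{equation}\label{eq:sbm}
M=\RR^p,\qquad \sigma=\sigma(x),\qquad b=0,\qquad W=0,\qquad V(x,s)=g(x)-\alpha(x)s,\quad\alpha>0 .
\end{equation}
It models a Brownian ball whose spin is changed by the wall and in turn changes the direction of rebound. Adapting an argument of Bass, Burdzy, Chen and Hairer \cite{BBCH}, Duarte proved uniqueness of the stationary distribution under a spanning condition on $g$, and he singled out the structure of this distribution as a central question. His proof gives a local lower bound on the distribution, but no regularity. His explicit example has an unbounded density, and the simulations in \cite{Du2} show mass accumulating near a point or near a pair of lines. We ask when the stationary density of \eqref{eq:sde} is smooth, and what creates its singularities.

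H\"ormander's theorem \cite{Hor} does not answer this. When $W=0$, the generator contains no derivative in $s$, and noise reaches the spin only through the boundary condition. Bismut \cite{Bis} and Cattiaux \cite{Ca1,Ca2} developed the Malliavin calculus for diffusions with boundary conditions and obtained smoothness under bracket hypotheses of finite type. We show that finite type is not needed, and we identify the condition that replaces it.

Let $\Sigma$ be the set on which the spin is driven. If $W\equiv0$, then $\Sigma=\partial D$, and $\mm$ is one half of the surface measure. Otherwise $\Sigma$ is the disjoint union of $\partial D$ and $\overline D$, and $\mm$ is in addition Lebesgue measure on the second piece. For $x\in\Sigma$, let $V_x$ be $V(x,\cdot)$ on the first piece and $W(x,\cdot)$ on the second. Functions in $H^1(D)$ define elements of $L^2(\mm)$. We call a closed set $K\subset\Sigma$ \textbf{thick} if some $f\in H^1(D)$, nonzero in $L^2(\mm)$, vanishes $\mm$-a.e.\ off $K$. Sets with nonempty interior are thick. Thick sets have positive measure, but the converse is false. Our condition at a point $s\in M$ is:
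\begin{description}
\item[B] For every thick set $K$, the Lie algebra generated by $\{V_x:x\in K\}$ spans $T_sM$.
\end{description}

We prove three results. First, under \textbf{B} every compactly supported stationary distribution has a density that is $C^\infty$ up to the boundary (Theorem \ref{th:smooth}). All the coefficients, including the direction of reflection, may depend on the spin. Second, for compact $M$ and fields $V_x$ that are real analytic, \textbf{B} is necessary and sufficient for compactness of the Green operator (Theorem \ref{th:green}).

Third, we analyze the failure of \textbf{B} for SBM. It fails exactly when $g/\alpha$ maps a thick set into a proper affine subspace $\Pi$. For normal reflection we attach to each $\Pi$ a Steklov--Dirichlet eigenvalue $\kappa(\Pi)$. The density of the spin is continuous if $\kappa(\Pi)>\codim\Pi$ for all $\Pi$, and it is unbounded if $\kappa(\Pi)<\codim\Pi$ for some $\Pi$. The same numbers give Sobolev and H\"older exponents (Theorem \ref{th:exponents}). These exponents are exact when the worst $\Pi$ lies in a supporting hyperplane of the range of $g/\alpha$, or satisfies $\kappa(\Pi)<\codim\Pi$. We do not determine them in the remaining cases, and we do not decide boundedness at the threshold.

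Several ideas come from earlier work. The passage from a compactness estimate to global regularity is due to Kohn and Nirenberg \cite{KN}. We prove compactness with the defect measures of G\'erard \cite{Ge} and Tartar \cite{Ta}. G\'erard used them to prove velocity averaging lemmas of the type found in \cite{GLPS}, whose hypothesis involves no brackets and uses sets of positive measure in place of thick sets. Obstructions carried by $H^1$ functions appear in the work of Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ} on enhanced relaxation, and in that of Fu and Straube \cite{FS} on the $\bar\partial$-Neumann problem. Using Nagano's theorem \cite{Na} to prove necessity follows Derridj \cite{De}. Interior hypoellipticity without finite type is known for other classes of operators; see \cite{KS,Ch}.

The closest quantitative results concern flows switched by a finite Markov chain. There, singularities reflect a competition between jump rates and contraction \cite{BHM}, and fast switching gives finite smoothness \cite{BT,BB}. Our eigenvalues play the role of the jump rates. The main new step here is that the defect measure is absolutely continuous in $x$ and cannot concentrate across any of the fields $V_x$. This produces brackets of all orders, between fields at different points of a thick set.

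\subsection{Notation}
Surface measure on $\partial D$ is $\nu$, and volume on $M$ is $ds$. We put $\theta=0$ if $W\equiv0$ and $\theta=1$ otherwise, and $A_t=L_t+\theta t$. For fixed $s$, the generator of $X$ is written
$\LL=\frac12\dv_x(a\nabla_x)+\bar b\cdot\nabla_x$. On $\Sigma\times M$ we set $Y=V_x\cdot\nabla_s$. The spin support of a measure on $\overline D\times M$ is the projection of its support to $M$.

We write $H=H^1(D)$, and $\norm{\cdot}_r$ for the norm of $H^r(M;H)$. The inner product and norm of $L^2(\Sigma\times M,\mm\otimes ds)$ are $(\cdot,\cdot)$ and $\norm\cdot_\Sigma$. The nonnegative Laplacian of $M$ is $\Delta$, and $\Psi^d$ denotes the pseudodifferential operators of order $d$ on $M$ \cite{Sh}. Points of the cosphere bundle $S^*M$ are written $z=(s,\xi)$.

\subsection{Outline}
Section \ref{se:main} contains the results and the shorter proofs. The compactness theorem and the Fourier estimate for SBM are proved in Section \ref{se:proofs}. Section \ref{se:examples} gives examples, including those of \cite{Du1,Du2}.

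\section{Main results}\label{se:main}

\subsection{The equation for the density}
Until Section \ref{se:sbm} we take $M$ compact. This also covers compactly supported stationary distributions when $M=\RR^p$. Indeed, place a neighborhood of the spin support in a torus, and compose the coefficients with a smooth map from the torus to $\RR^p$ that is the identity on this neighborhood. Identity \eqref{eq:bar} below is not affected.

We treat two kinds of measures together. If $\mu$ is a stationary distribution, put $\lambda=0$, $\varphi=0$ and $\mu_\partial=\EE_\mu\int_0^1\delta_{(X_t,S_t)}dL_t$. This measure is finite, by It\^o's formula for a function $\zeta(x)$ with $\gamma\cdot\nabla\zeta\ge1$. If instead $\lambda>0$ and a real $\varphi\in C^\infty(\Sigma\times M)$ are given, put
\[
\mu=\int\varphi(x,s)\,\EE_{x,s}\Big[\int_0^\infty e^{-\lambda A_t}\delta_{(X_t,S_t)}\,dt\Big]\mm(dx)\,ds ,
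\]
and define $\mu_\partial$ with $dL_t$ in place of $dt$. These are finite signed measures. For $\mu_\partial$ this is clear. For $\mu$, apply It\^o's formula to $e^{-\lambda A_t}\zeta(X_t)$, where $\zeta$ is an exponential function with $\LL\zeta\ge1$.

In both cases, let $\mu_\Sigma$ be $\mu_\partial$ on the first piece of $\Sigma\times M$ and $\mu$ on the second piece, if there is one. It\^o's formula gives, for $F\in C^\infty(\overline D\times M)$,
\begin{equation}\label{eq:bar}
\int\LL F\,d\mu+\int\gamma\cdot\nabla_xF\,d\mu_\partial+\int(YF-\lambda F)\,d\mu_\Sigma=-(F,\varphi).
\end{equation}

For fixed $s$, define
\[
\E_s(f,v)=\int_D\Big(\tfrac12a\nabla f\cdot\nabla v-(\bar b\cdot\nabla f)v\Big)dx-\frac12\int_{\partial D}(\tau\cdot\nabla f)v\,d\nu .
\]
For smooth $f$ this equals $-\int_D(\LL f)v\,dx-\frac12\int_{\partial D}(\gamma\cdot\nabla f)v\,d\nu$. We use three classical facts about the oblique derivative problem \cite{GT,LM}.
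\begin{itemize}
\item[(E1)] The form $\E_s$ is bounded on $H\times H$, smoothly in $s$. It becomes coercive after adding $c_0\int_Dfv\,dx$ with $c_0$ large. For the boundary term, use that $\tau\cdot\nabla$ maps $H^{1/2}(\partial D)$ to $H^{-1/2}(\partial D)$, and that $2\int f\,\tau\cdot\nabla f\,d\nu=-\int f^2\dv\tau\,d\nu$.
\item[(E2)] For $k\ge1$, the solution operators of this coercive problem and of its adjoint map data in $H^{k-1}(D)\times H^{k-1/2}(\partial D)$ boundedly to $H^{k+1}(D)$, smoothly in $s$.
\item[(E3)] There is a smooth $h>0$ on $\overline D\times M$ with $\E_s(f,h(\cdot,s))=0$ for all $f\in H$. It is the stationary density of $X$ when the spin is frozen. It is positive by Hopf's lemma, and smooth in $s$ because it spans the kernel of the adjoint problem.
\end{itemize}
Since $\E_s(f^2,h)=0$ for smooth $f$, we have for all real $f\in H$
\begin{equation}\label{eq:dirichlet}
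\E_s(f,hf)=\frac12\int_D a\nabla f\cdot\nabla f\;h\,dx .
\end{equation}

\begin{lemma}\label{le:start}
Let $N=n+p+2$. There is $\rho\in H^{-N}(M;H)$ such that $\mu=\rho\,dx\,ds$ and $\mu_\Sigma=\rho\,\mm(dx)\,ds$ as distributions. For all $F\in C^\infty(M;H)$,
\begin{equation}\label{eq:weak}
\int\E_s(F,\rho)\,ds-(YF,\rho)+\lambda(F,\rho)=(F,\varphi).
\end{equation}
\end{lemma}
\begin{proof}
Let $\Phi=(\Phi_0,\Phi_1)$ be a pair of smooth functions on $\overline D\times M$ and $\partial D\times M$. Put $J\Phi=\int\Phi_0\,d\mu+\int\Phi_1\,d\mu_\partial$. Let $F=T\Phi$ solve $(c_0-\LL)F=\Phi_0$ and $-\gamma\cdot\nabla_xF=\Phi_1$ for each $s$, and set
\[
UF=\big(c_0F+\theta(W\cdot\nabla_sF-\lambda F),\ (V\cdot\nabla_sF-\lambda F)|_{\partial D}\big).
\]
Then \eqref{eq:bar} reads $J\Phi=JUT\Phi+(T\Phi,\varphi)$. Iterating,
\[
J\Phi=JU(TU)^nT\Phi+\sum_{i=0}^n\big((TU)^iT\Phi,\varphi\big).
\]
By (E2), $TU$ maps $H^{j+1}(M;H^k(D))$ to $H^j(M;H^{k+1}(D))$ for $k\ge1$. By the Sobolev embedding, $JU$ is bounded on $H^{p+2}(M;H^{n+1}(D))$. Hence $|J\Phi|\le C\norm{T\Phi}_N$.

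By (E1), $\norm{T\Phi}_N$ is at most a constant times the $H^N(M;H^*)$ norm of the functional
$v\mapsto\int_D\Phi_0v\,dx+\frac12\int_{\partial D}\Phi_1v\,d\nu$. The Hahn--Banach theorem now gives $\rho$. Equation \eqref{eq:weak} is \eqref{eq:bar} for smooth $F$, and it extends by density.
\end{proof}

\begin{lemma}\label{le:energy}
Suppose that $\rho\in H^{r-1}(M;H)$. For $0<\e\le1$ put $Q_\e=(1+\Delta)^{r/2}(1+\e^2\Delta)^{-1}$ and $u=Q_\e\rho$. Then $u\in H^1(M;H)$, and
\begin{align}
\norm u_0^2+\lambda\norm u_\Sigma^2&\le C_r\big(\norm u_\Sigma^2+\norm{Q_\e\varphi}_\Sigma^2+\norm u_{-1}^2\big),\label{eq:energy}\\
|(YF,u)|&\le C_r\norm F_0\big((1+\lambda)\norm u_0+\norm{Q_\e\varphi}_\Sigma\big),\qquad F\in H^1(M;H),\label{eq:transport}
\end{align}
with $C_r$ independent of $\e$ and $\lambda$. If $\rho\in H^1(M;H)$, then \eqref{eq:transport} also holds with $Q_\e$ replaced by the identity, and
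\begin{equation}\label{eq:energy0}
\norm\rho_0^2+\lambda\norm\rho_\Sigma^2\le C\big(\norm\rho_\Sigma^2+\norm\rho_\Sigma\norm\varphi_\Sigma\big).
\end{equation}
\end{lemma}
\begin{proof}
The family $R_\e=(1+\e^2\Delta)^{-1}$ is bounded in $\Psi^0$, and $\e^2R_\e$ is bounded in $\Psi^{-2}$ \cite[\S9]{Sh}. Also $R_\e^{-1}PR_\e-P=\e^2[\Delta,P]R_\e$. So $Q_\e^{-1}PQ_\e-P$ is bounded in $\Psi^{d-1}$ whenever $P\in\Psi^d$.

Apply this to $V_x\cdot\nabla_s$, uniformly in $x$, and to multiplication by $\E_s$, viewed as a smooth family of operators from $H$ to $H^*$. The latter case reduces to the scalar one by expanding $\E_s$ in eigenfunctions of $\Delta$. Since $\rho\in H^{r-1}(M;H)$, we may test \eqref{eq:weak} with $Q_\e F$ for $F\in H^1(M;H)$. We get
\[
\Big|\int\E_s(F,u)\,ds-(YF,u)+\lambda(F,u)-(F,Q_\e\varphi)\Big|\le C_r\big(\norm F_\Sigma\norm u_\Sigma+\norm F_0\norm u_{-1}\big).
\]
This gives \eqref{eq:transport}.

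Now take $F=u/h$. Integration by parts in $s$ gives $|(YF,u)|\le C\norm u_\Sigma^2$. By \eqref{eq:dirichlet} and Poincar\'e's inequality, $\int\E_s(F,u)\,ds+\norm u_\Sigma^2\ge c\norm u_0^2$. This gives \eqref{eq:energy}. If $\rho\in H^1(M;H)$, the same computations apply directly to \eqref{eq:weak}, with no commutator terms.
\end{proof}

\subsection{Smoothness and compactness}
Condition \textbf{B} enters through the following compactness theorem.

\begin{theorem}\label{th:compact}
Suppose that \textbf{B} holds at every point of a closed set $M_0\subset M$. Let $u_j\in H^1(M;H)$ be real and converge weakly to $0$ in $L^2(M;H)$. Assume that
\begin{equation}\label{eq:T}
|(YF,u_j)|\le C\norm F_0\qquad\text{for all $j$ and all }F\in H^1(M;H),
\end{equation}
and that $\norm{\chi u_j}_\Sigma\to0$ for every $\chi\in C^\infty(M)$ supported off $M_0$. Then $\norm{u_j}_\Sigma\to0$.
\end{theorem}
\begin{proof}
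See Section \ref{se:proof1}.
\end{proof}

\begin{theorem}\label{th:smooth}
Let $\mu$ be a stationary distribution of \eqref{eq:sde}, with compact support if $M=\RR^p$. If \textbf{B} holds on the spin support of $\mu$, then $\mu$ has a density in $C^\infty(\overline D\times M)$. If $M$ is compact and \textbf{B} holds everywhere, there are only finitely many ergodic stationary distributions.
\end{theorem}
\begin{proof}
Let $\rho$ be given by Lemma \ref{le:start}, and let $M_0$ be the spin support. Suppose that $\rho$ belongs to $H^{r-1}(M;H)$ but not to $H^r(M;H)$. As $\e\to0$, the norm $\norm{Q_\e\rho}_0$ tends to infinity while $\norm{Q_\e\rho}_{-1}$ stays bounded. Take $\e_j\to0$ and put $u_j=Q_{\e_j}\rho/\norm{Q_{\e_j}\rho}_0$. Then $\norm{u_j}_{-1}\to0$, so $u_j\to0$ weakly, and \eqref{eq:transport} gives \eqref{eq:T}. If $\chi$ is supported off $M_0$, then $\norm{\chi Q_\e\rho}_0$ is bounded, by pseudolocality.

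Theorem \ref{th:compact} gives $\norm{u_j}_\Sigma\to0$. This contradicts \eqref{eq:energy}, because $\norm{u_j}_0=1$. Thus $\rho\in C^\infty(M;H)$.

For each $s$ we now have $\E_s(f,\rho)=-\int_\Sigma f\dv_s(\rho V_x)\,d\mm$ for all $f\in H$. By (E2), $\rho\in C^\infty(M;H^k(D))$ implies $\rho\in C^\infty(M;H^{k+1}(D))$. Hence $\rho$ is smooth.

Suppose that the stationary densities span a space of infinite dimension. Choose a sequence in this space that is orthonormal in $L^2(M;H)$. It satisfies \eqref{eq:weak}, hence \eqref{eq:T}, and Theorem \ref{th:compact} contradicts \eqref{eq:energy0}. Distinct ergodic distributions are linearly independent, so there are finitely many.
\end{proof}

\begin{remark}
Condition \textbf{B} holds at $s$ under the classical hypothesis that the fields $V_x$ and their $x$-derivatives of all orders generate $T_sM$, even if this is assumed only for $\mm$-a.e.\ $x$. Indeed, suppose that $\xi$ annihilates the brackets of $V_{x_1},\dots,V_{x_k}$ for all $x_i\in K$. Then it annihilates all their $x$-derivatives at $(x,\dots,x)$, for every density point $x$ of $K$. Section \ref{se:cantor} shows that \textbf{B} is strictly weaker.
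\end{remark}

For $\lambda>0$, the \textbf{Green operator} $\mathcal G_\lambda$ sends $\varphi$ to the density of $\mu_\Sigma$ given by Lemma \ref{le:start}. It is the forward resolvent of the process observed in the clock $A$.

\begin{theorem}\label{th:green}
Let $M$ be compact. For all large $\lambda$, the operator $\mathcal G_\lambda$ extends to a bounded operator on $L^2(\Sigma\times M)$. It is compact if \textbf{B} holds everywhere. If $M$ and each field $V_x$ are real analytic, then it is compact if and only if \textbf{B} holds everywhere.
\end{theorem}
\begin{proof}
Let $\varphi$ be smooth, and let $\lambda$ exceed the constants in \eqref{eq:energy} for $r=1-N,\dots,1$. Letting $\e\to0$ in \eqref{eq:energy} for these $r$ in turn shows that $\mathcal G_\lambda\varphi\in H^1(M;H)$. For large $\lambda$, \eqref{eq:energy0} then gives
\begin{equation}\label{eq:G}
\norm{\mathcal G_\lambda\varphi}_0^2\le C\norm{\mathcal G_\lambda\varphi}_\Sigma\norm\varphi_\Sigma .
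\end{equation}
So $\mathcal G_\lambda$ is bounded from $L^2(\Sigma\times M)$ to $L^2(M;H)$, and \eqref{eq:weak} and \eqref{eq:G} extend to all $\varphi\in L^2$.

Assume \textbf{B}. If smooth $\varphi_j$ converge weakly to $0$, then $u_j=\mathcal G_\lambda\varphi_j$ satisfies the hypotheses of Theorem \ref{th:compact} with $M_0=M$. Hence $\norm{u_j}_\Sigma\to0$, and $\mathcal G_\lambda$ is compact.

Now suppose that the fields are analytic, and that \textbf{B} fails at $s_0$ for a thick set $K$ supporting $f\in H$. Nagano's theorem \cite{Na} states that a Lie algebra of analytic vector fields has an integral manifold through every point, whose dimension is the rank at that point. So there are coordinates $(s',s'')$ near $s_0$, with $s''\in\RR^k$ and $k\ge1$, in which every $V_x$, $x\in K$, is tangent to $\{s''=0\}$. For a nonzero bump function $\chi$, put
\[
u_\delta(x,s)=f(x)\,\delta^{-k/2}\chi(s',s''/\delta).
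\]
The $s''$ component of $V_x$ is $O(|s''|)$, uniformly in $x\in K$. Hence $\norm{u_\delta}_0$ and $\norm{Yu_\delta}_\Sigma$ are bounded as $\delta\to0$. Moreover $u_\delta\to0$ weakly, while $\norm{u_\delta}_\Sigma$ stays bounded away from zero.

If $\mathcal G_\lambda$ were compact, \eqref{eq:G} would give $\norm{\mathcal G_\lambda u_\delta}_0\to0$. Then \eqref{eq:weak} with $F=\varphi=u_\delta$ would give $\norm{u_\delta}_\Sigma\to0$, a contradiction.
\end{proof}

\subsection{Spinning Brownian motion}\label{se:sbm}
Assume \eqref{eq:sbm}. Put $G=g/\alpha$, and let $\C$ be the convex hull of $G(\partial D)$. Every stationary distribution $\mu$ is supported in $\overline D\times\C$ \cite[Lemma 2.3]{Du1}. Let $\mu_S$ be its spin marginal. For a proper affine subspace $\Pi\subset\RR^p$, possibly a point, set $E_\Pi=\{x\in\partial D:G(x)\in\Pi\}$ and
\begin{equation}\label{eq:kappa}
\kappa(\Pi)=\inf\Big\{\int_D|\nabla f|^2dx:\ f\in H,\ \int_{\partial D}\alpha f^2d\nu=1,\ f=0\ \ \nu\text{-a.e. off }E_\Pi\Big\}.
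\end{equation}
This is the first eigenvalue of the problem with a Steklov condition on $E_\Pi$ and a Dirichlet condition on the rest of $\partial D$. It is finite exactly when $E_\Pi$ is thick. By \textbf{normal reflection} we mean $\sigma=I_n$ and $\gamma=\vec n$.

The next lemma is the source of all the singularities.

\begin{lemma}\label{le:moments}
Let $\kappa\in[0,\infty)$, and assume one of the following.
\begin{itemize}
\item[(i)] There is a smooth $\psi\ge0$ on $\overline D$, not identically zero, with $\LL\psi=0$, with $\psi=0$ on $\partial D\setminus E_\Pi$, and with $\gamma\cdot\nabla\psi\ge-\kappa\alpha\psi$ on $\partial D\times\C$.
\item[(ii)] The reflection is normal and $\kappa=\kappa(\Pi)$.
\end{itemize}
Then $\int\dist(s,\Pi)^{-\beta}\mu_S(ds)=\infty$ for every $\beta>\kappa$. In particular, $\mu_S$ has no bounded density if $\kappa<\codim\Pi$.
\end{lemma}
\begin{proof}
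Let $\LL\zeta=-1$ with $\zeta=0$ on $\partial D$. By Hopf's lemma $\gamma\cdot\nabla\zeta>0$. Taking $F=\zeta(x)\chi(s)$ in \eqref{eq:bar} shows that $\mu_S$ and the spin marginal of $\mu_\partial$ are bounded by constant multiples of each other.

We claim that there is a bounded $\psi\ge0$, vanishing on $\partial D\setminus E_\Pi$, with $\int\psi\,d\mu_\partial>0$ and
\begin{equation}\label{eq:sub}
\int\psi\,Y\chi\,d\mu_\partial\le\kappa\int\alpha\psi\chi\,d\mu_\partial\qquad\text{for all smooth }\chi(s)\ge0 .
\end{equation}
In case (i), \eqref{eq:sub} follows from \eqref{eq:bar} with $F=\psi\chi$. Taking $\chi=1$ gives $\int\gamma\cdot\nabla\psi\,d\mu_\partial=0$. By Hopf's lemma the integrand is positive where $\psi=0$, so $\int\psi\,d\mu_\partial>0$.

In case (ii), let $\psi\ge0$ be a minimizer in \eqref{eq:kappa}, and let $0\le v\in H$. The function $(\psi-\delta v)^+$ vanishes on $\partial D\setminus E_\Pi$. Its energy is at most that of $\psi-\delta v$, and its square is at least $(\psi-\delta v)^2-\delta^2v^2$. Minimality and $\delta\downarrow0$ give
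\begin{equation}\label{eq:subsol}
\int_D\nabla\psi\cdot\nabla v\,dx\le\kappa\int_{\partial D}\alpha\psi v\,d\nu .
\end{equation}
Let $R$ be the boundary solution operator of the Robin problem $-\partial_{\vec n}w+w=\phi$ for harmonic $w$. It preserves positivity and gains one derivative. By \eqref{eq:subsol}, $\psi\le CR\psi$ on $\partial D$, and iteration shows that $\psi$ is bounded there. Now \eqref{eq:sub} follows from \eqref{eq:weak} with $F=\psi\chi$, and \eqref{eq:subsol} with $v=\int\chi\rho\,ds$. Also \eqref{eq:weak} shows that $\int\rho\,ds$ is constant in $x$, so $\int\psi\,d\mu_\partial>0$.

Put $d=\dist(\cdot,\Pi)$ and $\chi=(d^2+\delta^2)^{-\beta/2}$. For $x\in E_\Pi$ we have $Y\chi=\beta\alpha\chi\,d^2/(d^2+\delta^2)$. If $d^{-\beta}$ were integrable, letting $\delta\to0$ in \eqref{eq:sub} would give $\beta\le\kappa$. For the last assertion, note that $d^{-\beta}$ is locally Lebesgue integrable when $\beta<\codim\Pi$.
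\end{proof}

\begin{theorem}\label{th:dichotomy}
Consider SBM with coefficients $(tg,t\alpha)$, where $t>0$.
\begin{itemize}
\item[(a)] If $E_\Pi$ is not thick for any hyperplane $\Pi$, then for every $t$ each stationary distribution has a density in $C^\infty(\overline D\times\RR^p)$.
\item[(b)] Suppose that $E_\Pi$ is thick for some hyperplane $\Pi$, and that either $E_\Pi$ has nonempty interior or the reflection is normal. Then $\mu_S$ has no bounded density when $t$ is large.
\end{itemize}
\end{theorem}
\begin{proof}
If $G(K)$ lies in no hyperplane, the vectors $V_x(s)=t\alpha(x)(G(x)-s)$, $x\in K$, span $\RR^p$ for every $s$. So (a) follows from Theorem \ref{th:smooth}.

For (b), the constant $\kappa$ in Lemma \ref{le:moments} scales as $1/t$, so it is enough to verify (i) or (ii) with some finite $\kappa$. For normal reflection, (ii) applies. Otherwise, let $\LL\psi=0$ with smooth, nonzero boundary values $\psi\ge0$ supported in $E_\Pi$. By Hopf's lemma, $\psi>0$ on the compact subset of $\partial D\times\C$ where $\gamma\cdot\nabla\psi\le0$. This gives (i).
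\end{proof}

In particular, suppose that $\partial D$ is connected, and that $\partial D$ and $G$ are real analytic. Then the spanning condition \textbf{A1} of \cite{Du1} alone makes the stationary density $C^\infty$, for any smooth spin-dependent reflection.

For $q=1,2$, define
\[
r_q=\inf_\Pi\Big(\kappa(\Pi)-\frac{\codim\Pi}{q}\Big),
\]
where $\Pi$ runs over all proper affine subspaces. The infimum is attained when it is finite. Indeed, if $\kappa(\Pi_j)$ is bounded, then the $\Pi_j$ meet $\C$, and a subsequence converges to a subspace $\Pi$ of the same dimension. The minimizers subconverge weakly in $H$ and strongly in $L^2(\partial D)$, so $\kappa(\Pi)\le\liminf\kappa(\Pi_j)$ along this subsequence.

\begin{theorem}\label{th:exponents}
Consider SBM with normal reflection.
\begin{itemize}
\item[(a)] $\mu_S\in H^r(\RR^p)$ for $r<r_2$, and $\mu_S$ has a density in the H\"older class $C^r(\RR^p)$ for $0\le r<r_1$.
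\item[(b)] If $\kappa(\Pi)>\codim\Pi$ for every $\Pi$, then $\mu_S$ has a continuous density. If $\kappa(\Pi)<\codim\Pi$ for some $\Pi$, then it has no bounded density.
\item[(c)] Let $k=\codim\Pi$. Suppose that $\kappa(\Pi)<k$, or that $\Pi$ lies in a supporting hyperplane of $\C$. Then $\mu_S\notin H^r$ for $r>\kappa(\Pi)-k/2$, and $\mu_S$ has no $C^r$ density for $r\ge0$ with $r>\kappa(\Pi)-k$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (a) is proved in Section \ref{se:proof2}. Part (b) follows from (a) and Lemma \ref{le:moments}.

For (c), put $d=\dist(\cdot,\Pi)$. By Lemma \ref{le:moments}, it suffices to show that the stated regularity would make $\int d^{-\beta}d\mu_S$ finite for some $\beta>\kappa(\Pi)$.

Suppose that $\mu_S\in H^r$ with $r>\kappa(\Pi)-k/2$, and choose $\kappa(\Pi)<\beta<r+k/2$. If $r<0$, the functions $(d^2+\delta^2)^{-\beta/2}$ are bounded in $H^{-r}_{\rm loc}$, and Fatou's lemma applies. If $r\ge0$, Hardy's inequality gives $d^{-r}\mu_S\in L^2$ in two cases: when $r<k/2$, and when $\mu_S$ is supported on one side of a hyperplane containing $\Pi$. If $\kappa(\Pi)<k$ we may lower $r$ and $\beta$ to be in the first case; otherwise we are in the second. We conclude by Cauchy--Schwarz, since $d^{r-\beta}\in L^2_{\rm loc}$.

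For the H\"older statement, the case $\kappa(\Pi)<k$ is covered by (b). In the other case a $C^r$ density is $O(d^r)$, which makes the integral finite for $\beta<r+k$.
\end{proof}

\section{Proofs}\label{se:proofs}

\subsection{Proof of Theorem \ref{th:compact}}\label{se:proof1}
We complexify all spaces. It is enough to prove the conclusion along a subsequence of any given subsequence.

We use G\'erard's theorem \cite[Theorem 1]{Ge}. Let $u_j\to0$ weakly in $L^2(M;H)$. Along a subsequence, there are a finite measure $\pi$ on $S^*M$ and a measurable family $\Gamma(z)$ of positive trace class operators on $H$ such that
\[
\langle Au_j,u_j\rangle_{L^2(M;H)}\to\int\tr\big(\mathsf a(z)\Gamma(z)\big)\,\pi(dz).
\]
This holds for every classical pseudodifferential operator $A$ of order zero whose symbol takes values in the compact operators on $H$, where $\mathsf a$ is its principal symbol.

Write $\Gamma(z)=\sum_if_{z,i}\otimes\overline{f_{z,i}}$ with $f_{z,i}\in H$, and put $m_z(x)=\sum_i|f_{z,i}(x)|^2$. As an element of $L^1(\mm)$, the function $m_z$ depends only on $\Gamma(z)$, and it has a version that is jointly measurable in $(x,z)$. Define
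\[
m(dx,dz)=m_z(x)\,\mm(dx)\,\pi(dz).
\]
The map $H\to L^2(\mm)$ is compact. So if $A_x$, $x\in\Sigma$, is a smooth family of scalar classical operators in $\Psi^0$, with principal symbols $\mathsf a(x,z)$, then
\begin{equation}\label{eq:defect}
(Au_j,u_j)\to\int\mathsf a\,dm .
\end{equation}
In particular $\norm{u_j}_\Sigma^2$ converges to the mass of $m$, and $m$ is carried by $\{s\in M_0\}$. We must show that $m=0$.

For a vector field $Z$ on $M$, put $P_Z(z)=\xi\cdot Z(s)/|\xi|$. Let $\widehat V_x$ be the vector field on $S^*M$ induced by the cotangent lift of $V_x$. Let $I_k$ be the projection that removes the first $k$ eigenfunctions of $\Delta$; thus $1-I_k$ is smoothing. We test $m$ against products $\zeta(x)c(z)$, with real $\zeta\in C^\infty(\overline D)$ and $c\in C^\infty(S^*M)$. These determine every finite measure that is absolutely continuous with respect to $m$, because $\nu$ and $dx$ are mutually singular.

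\medskip\noindent\emph{Step 1: $P_{V_x}(z)=0$ for $m$-a.e.\ $(x,z)$.}
Let $P\in\Psi^{-1}$ have principal symbol $c(z)/|\xi|$, and take $F=\zeta PI_ku_j$ in \eqref{eq:T}. The operator $Y\zeta PI_k$ has order zero and principal symbol $i\zeta cP_{V_x}$. By \eqref{eq:defect},
\[
\Big|\int\zeta c\,P_{V_x}\,dm\Big|\le C_\zeta\norm{PI_k}_{L^2\to L^2}.
\]
The right side tends to zero as $k\to\infty$, because $P$ is compact.

\medskip\noindent\emph{Step 2: for every real $P\in C^\infty(S^*M)$,}
\begin{equation}\label{eq:local}
\widehat V_xP(z)=0\qquad\text{for $m$-a.e.\ $(x,z)$ such that }P(z)=0 .
\end{equation}
Let $\mathsf a\in C^\infty(S^*M)$ be real and not identically zero, and let $A\in\Psi^0$ be self-adjoint with principal symbol $\mathsf a$. The essential norm of $A$ is $\sup|\mathsf a|$. After replacing $A$ by $I_kAI_k$ with $k$ large, we may assume that $\norm A\le2\sup|\mathsf a|$. Since $Y^*=-Y-\dv_sV_x$,
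\[
2\operatorname{Re}\,(Y\zeta Au_j,u_j)=\big(\zeta([Y,A]-A\dv_sV_x)u_j,u_j\big).
\]
By \eqref{eq:T}, the left side is at most $C_\zeta\sup|\mathsf a|$ in absolute value. The principal symbol of $[Y,A]$ is $\widehat V_x\mathsf a$, so \eqref{eq:defect} gives
\[
\Big|\int\zeta\,\widehat V_x\mathsf a\,dm\Big|\le C_\zeta\sup|\mathsf a| .
\]
Take $\mathsf a=c\,\delta\arctan(P/\delta)$ and let $\delta\to0$. The right side tends to zero, and $\widehat V_x\mathsf a$ converges boundedly to $c\,\mathbf 1_{\{P=0\}}\widehat V_xP$. This proves \eqref{eq:local}.

\medskip\noindent\emph{Step 3: brackets.}
Put $Z(x_1)=V_{x_1}$ and $Z(x_1,\dots,x_{k+1})=[V_{x_{k+1}},Z(x_1,\dots,x_k)]$. We claim that for each $k$ and $\pi$-a.e.\ $z$,
\begin{equation}\label{eq:brackets}
P_{Z(x_1,\dots,x_k)}(z)=0\qquad\text{for $(m_z\mm)^{\otimes k}$-a.e. }(x_1,\dots,x_k).
\end{equation}
Step 1 is the case $k=1$. For any field $Z$, we have $\widehat V_xP_Z=P_{[V_x,Z]}$ on $\{P_Z=0\}$. Consider the Borel set
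\[
\mathcal N=\big\{(x_1,\dots,x_k,x,z):\ P_{Z(x_1,\dots,x_k)}(z)=0,\ P_{Z(x_1,\dots,x_k,x)}(z)\ne0\big\}.
\]
For every fixed $(x_1,\dots,x_k)$, the section of $\mathcal N$ is $m$-null, by \eqref{eq:local}. By Fubini's theorem, for $\pi$-a.e.\ $z$ the section at $z$ is null for $\mm^{\otimes k}\otimes m_z\mm$. Since $m_z\mm\ll\mm$, it is also null for $(m_z\mm)^{\otimes(k+1)}$. This proves \eqref{eq:brackets} by induction.

\medskip
Suppose that $m\ne0$. Then there is $z=(s,\xi)$, with $s\in M_0$, for which $m_z\neq0$ and \eqref{eq:brackets} holds for all $k$. Let $K\subset\Sigma$ be the support of $m_z\mm$. Some $f_{z,i}$ is nonzero in $L^2(\mm)$, and it vanishes a.e.\ off $K$. So $K$ is thick. By continuity, $\xi$ annihilates $Z(x_1,\dots,x_k)(s)$ for all $k$ and all $x_1,\dots,x_k\in K$. These brackets span the Lie algebra generated by $\{V_x:x\in K\}$, which contradicts \textbf{B}. \qed

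\subsection{Proof of Theorem \ref{th:exponents}(a)}\label{se:proof2}
In this section $\langle\cdot,\cdot\rangle$ and $\norm\cdot$ refer to the complex space $\mathcal H=L^2(\partial D,\alpha\nu)$. Let $\Lambda$ be the self-adjoint operator on $\mathcal H$ whose form $\mathcal D$, with domain $H^{1/2}(\partial D)$, is the Dirichlet integral of the harmonic extension. It has compact resolvent.

Put $f(\xi)=\int e^{i\xi\cdot s}\rho(\cdot,s)\,ds$. This is a smooth $H$-valued function of $\xi\in\RR^p$. Test \eqref{eq:weak} with $\overline{\phi(x)}e^{i\xi\cdot s}$. Taking $\phi\in H_0^1(D)$ shows that $f(\xi)$ is harmonic, so $|\widehat\mu_S(\xi)|\le C\norm{f(\xi)}$. Taking general $\phi$ shows that $u(l)=f(e^l\xi)$ satisfies
\begin{equation}\label{eq:ray}
\frac d{dl}\langle u,\phi\rangle=-\mathcal D(u,\phi)+ie^l\langle(\xi\cdot G)u,\phi\rangle,\qquad\frac d{dl}\norm u^2=-2\mathcal D(u,u).
\end{equation}
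In particular, $\norm f$ is nonincreasing along rays. We write $\xi_\Pi$ for the orthogonal projection of $\xi$ on the direction space of $\Pi$.

\begin{lemma}\label{le:decay}
For every $\bar\kappa<\infty$ and $\e>0$ there are $R<\infty$ and a finite family $\PP$ of proper affine subspaces such that, for $|\xi|\ge R$,
\[
\norm{f(e\xi)}\le e^{\e-k(\xi)}\norm{f(\xi)},\qquad
k(\xi)=\min\big(\{\bar\kappa\}\cup\{\kappa(\Pi):\Pi\in\PP,\ |\xi_\Pi|\le R\}\big).
\]
\end{lemma}
\begin{proof}
For nonzero $\phi\in\mathcal H$, let $\Pi_\phi$ be the smallest affine subspace that contains $G(x)$ for a.e.\ $x$ with $\phi(x)\ne0$. Take $p+1$ independent uniform points of $\partial D$. With positive probability, the affine span of their images under $G$ is exactly $\Pi_\phi$. A random variable has at most countably many atoms, so there are at most countably many subspaces $\Pi_\phi$. List the proper ones as $\Pi_1,\Pi_2,\dots$

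Suppose that for every $j$ the inequality fails at some $\xi_j$, with $R=j$ and with $\PP$ consisting of the first $j$ subspaces in the list. Write $k_j$ for the corresponding value of $k(\xi_j)$. Along a subsequence,
\[
\xi_j=\sum_{i=1}^{J}\lambda_{j,i}\,\omega_i+O(1),
\]
where $J\ge1$, the $\omega_i$ are orthonormal, $\lambda_{j,i}\to\infty$ and $\lambda_{j,i+1}/\lambda_{j,i}\to0$. Let $G_i$ be multiplication by $\omega_i\cdot G$.

Let $\kappa'\in[0,\infty]$ be the infimum of $\mathcal D(\phi,\phi)/\norm\phi^2$ over the joint eigenfunctions $\phi\in H^{1/2}$ of $G_1,\dots,G_J$. For such a $\phi$, the subspace $\Pi_\phi$ is proper, and $(\xi_j)_{\Pi_\phi}$ is bounded. Hence $\limsup k_j\le\min(\bar\kappa,\kappa')$. Put $u_j(l)=f(e^l\xi_j)/\norm{f(\xi_j)}$. We obtain a contradiction once we show, along a further subsequence, that
\begin{equation}\label{eq:zeno}
\lim\norm{u_j(1)}\le e^{-\kappa'} .
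\end{equation}

By \eqref{eq:ray}, the functions $\norm{u_j}^2$ are nonincreasing and $\int_0^1\mathcal D(u_j,u_j)\,dl\le\frac12$. We may assume that $\norm{u_j}^2$ converges pointwise on $[0,1]$ to a function $y$. Fix $0\le\chi\in C_c^\infty(0,1)$, and define positive operators on $\mathcal H$ by
\[
\Gamma_j\phi=\int_0^1\chi(l)\,e^l\,\langle\phi,u_j(l)\rangle\,u_j(l)\,dl .
\]
The numbers $\tr((1+\Lambda)\Gamma_j)$ are bounded. So a subsequence converges in trace norm to an operator $\Gamma$, with $\tr(\Lambda\Gamma)\le\liminf\tr(\Lambda\Gamma_j)$. In particular, the range of $\Gamma$ lies in $H^{1/2}$.

We show by induction that $\Gamma$ commutes with every $G_i$. Assume this for $G_1,\dots,G_{i-1}$. For $c\in\RR^{i-1}$, let $\mathcal H_c$ be the closure in $\mathcal H$ of
\[
\{\phi\in H^{1/2}:\ G_{i'}\phi=c_{i'}\phi\ \text{ for all }i'<i\}.
\]
These spaces are mutually orthogonal. Each is preserved by $\Gamma$, and also by $G_i$ because $G$ is smooth. The positive eigenvalues of $\Gamma$ have finite-dimensional eigenspaces, invariant under $G_1,\dots,G_{i-1}$. Hence $\Gamma$ vanishes on the orthogonal complement of $\bigoplus_c\mathcal H_c$.

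Take $\phi,\psi\in H^{1/2}\cap\mathcal H_c$. Differentiate $\langle u_j,\phi\rangle\overline{\langle u_j,\psi\rangle}$ by means of \eqref{eq:ray}, and integrate against $\chi$. This gives
\[
\big\langle[\xi_j\cdot G,\Gamma_j]\psi,\phi\big\rangle=O(1).
\]
The terms containing $\lambda_{j,i'}$ with $i'<i$ cancel exactly, since $\phi$ and $\psi$ have the same eigenvalues. Dividing by $\lambda_{j,i}$ and passing to the limit, we get $\langle[G_i,\Gamma]\psi,\phi\rangle=0$. Thus $[G_i,\Gamma]=0$.

It follows that $\Gamma$ is diagonalized on its range by joint eigenfunctions of $G_1,\dots,G_J$ that lie in $H^{1/2}$. So $\tr(\Lambda\Gamma)\ge\kappa'\tr\Gamma$. By \eqref{eq:ray},
\[
\kappa'\int\chi e^ly\,dl\le\liminf\int\chi e^l\,\mathcal D(u_j,u_j)\,dl=\frac12\int(\chi e^l)'\,y\,dl .
\]
If $\kappa'=\infty$, this forces $y=0$ on $(0,1)$. Otherwise $y'\le-2\kappa'y$ in the sense of distributions. Since $y$ is nonincreasing and $y(0)=1$, we obtain \eqref{eq:zeno}.
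\end{proof}

Fix $q\in\{1,2\}$ and $r<r_q$. Choose $r<r'<r_q$ and $0<\e<r'-r$, and apply Lemma \ref{le:decay} with $\bar\kappa\geq r'+p/q$. Let $j_0$ be an integer with $e^{j_0}\ge R$. For a unit vector $\omega$, an integer $\ell>j_0$ and $l\in[\ell,\ell+1]$, the lemma gives
\begin{equation}\label{eq:product}
\norm{f(e^l\omega)}^q\le C\exp\Big(q\e\ell-q\sum_{j=j_0}^{\ell-1}k(e^j\omega)\Big).
\end{equation}

For $j_0\le j<\ell$, let $T_j$ be the direction space of a subspace that attains the minimum in $k(e^j\omega)$. Take $T_j=\{0\}$ if the minimum is $\bar\kappa$. Put $U_j=T_j+\dots+T_{\ell-1}$. By the definition of $r_q$ and the choice of $\bar\kappa$,
\begin{equation}\label{eq:count}
q\,k(e^j\omega)+\dim U_j\ge q\,k(e^j\omega)+\dim T_j\ge qr'+p .
\end{equation}

The spaces $U_j$ decrease with $j$ and belong to a fixed finite family. So there are at most $C\ell^p$ possible chains $(U_j)$. Also, the projection of $\omega$ on $U_j$ has length at most $Ce^{-j}$. Use an orthonormal basis adapted to a given chain. If a basis vector lies in $U_j$ exactly for $j\le j_1$, then the corresponding coordinate of $\omega$ is $O(e^{-j_1})$. Therefore the unit vectors that produce this chain have surface measure at most $C\exp(-\sum_j\dim U_j)$.

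Combining this bound with \eqref{eq:product} and \eqref{eq:count}, we get
\[
\int_{|\omega|=1}\norm{f(e^l\omega)}^q\,d\omega\le C\ell^p\exp\big((q\e-qr'-p)\ell\big).
\]
Since $r+\e<r'$, it follows that $\int(1+|\xi|)^{qr}|\widehat\mu_S(\xi)|^q\,d\xi<\infty$. For $q=2$ this says that $\mu_S\in H^r$. For $q=1$ and $r\ge0$ it gives a density of class $C^r$. \qed

\section{Examples}\label{se:examples}

\subsection{A ball turned by the wall}
Let $D$ be the unit disc, $M=SO(3)$ and $W=0$. Put $V(x,s)=(x^1J_1+x^2J_2)s$, where $J_1,J_2$ generate the rotations about two coordinate axes. The fields $V_x$ span only a plane in each tangent space, so brackets are needed. A thick set has positive length, so it contains two linearly independent points. Since $J_1$ and $J_2$ generate $\mathfrak{so}(3)$, condition \textbf{B} holds. However the diffusion and the rebound depend on the orientation of the ball, all stationary densities are smooth and the Green operator is compact.

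\subsection{The wristband}
Let $D=(\RR/2\pi\mathbb Z)\times(-1,1)$, with coordinates $(x,y)$, and let $\sigma=I_2$ and $\alpha=1$. Our arguments apply unchanged to this flat cylinder.

Suppose that $G$ maps the upper circle into $\Pi$. The function $\psi=(1+y)/2$ satisfies Lemma \ref{le:moments}(i) with $\kappa=\frac12$, for every tangential field $\tau(x,y,s)$. Hence
\begin{equation}\label{eq:half}
\int\dist(s,\Pi)^{-\beta}\mu_S(ds)=\infty\qquad\text{for all }\beta>\tfrac12 ,
\end{equation}
and $\mu_S$ has no bounded density. The same holds for the lower circle. When $E_\Pi$ is one circle up to a null set, separation of variables gives $\kappa(\Pi)=\frac12$.

In the explicit example of \cite[Section 4.1]{Du1}, $p=1$ and $g$ is constant on each circle. The pair formed by the height and the spin is normally reflected, and $r_2=0$. This agrees with the inverse square root singularities computed there.

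Two cases with $p=2$ and $\tau=(1-|s|^2)\partial_x$ or a similar spin-dependent field are of the kind simulated in \cite{Du2}. In the first, $g=(\frac12,0)$ on the upper circle and $g=\frac12(\cos x,\sin x)$ on the lower one. In the second, $g=(0,\sin x)$ on the upper circle and $g=(\cos x,0)$ on the lower one. The simulations show concentration near the point $(\frac12,0)$ and near the two axes, respectively. Formula \eqref{eq:half} proves that this concentration occurs. For normal reflection, Theorem \ref{th:exponents} gives the exact Sobolev exponents: $-\frac12$ in the first case and $0$ in the second.

\subsection{Infinite degeneracy on most of the boundary}\label{se:cantor}
Let $D$ be a disc of circumference one, let $p=1$ and $\alpha=1$, and fix $\delta\in(0,\frac12)$. For each $k\ge1$, divide $\partial D$ into $2^k$ equal arcs. From the middle of each arc $I$, remove an open arc $I'$ of length $\delta k^{-2}2^{-k}$. The remaining closed set $K$ has length at least $1-2\delta$.

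If $f\in H^{1/2}(\partial D)$ vanishes a.e.\ off $K$, then
\[
\int_If^2\,d\nu\le\frac{|I|^2}{|I'|}\int_I\int_{I'}\frac{|f(x)-f(y)|^2}{|x-y|^2}\,\nu(dy)\,\nu(dx).
\]
Summing over the arcs of generation $k$ gives $\int f^2d\nu\le C\delta^{-1}k^22^{-k}\norm f^2_{H^{1/2}}$, which tends to zero. So $K$ is not thick.

Let $g\ge0$ be smooth and vanish exactly on $K$, with one critical point in each complementary arc. Its nonzero level sets are countable. By Theorem \ref{th:dichotomy}, the stationary density is $C^\infty$ for every smooth direction of reflection. Yet $g$ vanishes to infinite order on most of the boundary, and no finite type condition holds there at $s=0$.

By contrast, suppose that a nonzero $g\ge0$ vanishes on an arc, however short, and that the reflection is normal. Then Theorem \ref{th:exponents}(c), with $\Pi=\{0\}$, shows that the stationary density is not smooth.

\begin{thebibliography}{99}
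\bibitem{BHM} Y. Bakhtin, T. Hurth, J. C. Mattingly, Regularity of invariant densities for 1D systems with random switching, Nonlinearity 28 (2015).
\bibitem{BBCH} R. F. Bass, K. Burdzy, Z.-Q. Chen, M. Hairer, Stationary distributions for diffusions with inert drift, Probab. Theory Related Fields 146 (2010).
\bibitem{BB} M. Bena\"im, A. Bichard, Regularity of invariant densities for random switching between two linear ODEs in $\RR^d$, arXiv:2406.17891.
\bibitem{BT} M. Bena\"im, O. Tough, Regularity of the stationary density for systems with fast random switching, arXiv:2212.03632.
\bibitem{Bis} J.-M. Bismut, The calculus of boundary processes, Ann. Sci. \'Ecole Norm. Sup. 17 (1984).
\bibitem{Ca1} P. Cattiaux, Hypoellipticit\'e et hypoellipticit\'e partielle pour les diffusions avec une condition fronti\`ere, Ann. Inst. H. Poincar\'e Probab. Statist. 22 (1986).
\bibitem{Ca2} P. Cattiaux, Stochastic calculus and degenerate boundary value problems, Ann. Inst. Fourier 42 (1992).
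\bibitem{Ch} M. Christ, Hypoellipticity in the infinitely degenerate regime, in: Complex Analysis and Geometry, de Gruyter, 2001.
\bibitem{CKRZ} P. Constantin, A. Kiselev, L. Ryzhik, A. Zlato\v s, Diffusion and mixing in fluid flow, Ann. of Math. 168 (2008).
\bibitem{De} M. Derridj, Un probl\`eme aux limites pour une classe d'op\'erateurs du second ordre hypoelliptiques, Ann. Inst. Fourier 21 (1971).
\bibitem{Du1} M. A. Duarte, Spinning Brownian motion, arXiv:1209.0440.
\bibitem{Du2} M. A. Duarte, Spinning Brownian motion II, arXiv:1209.0511.
\bibitem{DI} P. Dupuis, H. Ishii, SDEs with oblique reflection on nonsmooth domains, Ann. Probab. 21 (1993).
\bibitem{FS} S. Fu, E. J. Straube, Semi-classical analysis of Schr\"odinger operators and compactness in the $\bar\partial$-Neumann problem, J. Math. Anal. Appl. 271 (2002).
\bibitem{Ge} P. G\'erard, Microlocal defect measures, Comm. Partial Differential Equations 16 (1991).
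\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis, Regularity of the moments of the solution of a transport equation, J. Funct. Anal. 76 (1988).
\bibitem{Hor} L. H\"ormander, Hypoelliptic second order differential equations, Acta Math. 119 (1967).
\bibitem{KN} J. J. Kohn, L. Nirenberg, Non-coercive boundary value problems, Comm. Pure Appl. Math. 18 (1965).
\bibitem{KS} S. Kusuoka, D. Stroock, Applications of the Malliavin calculus, II, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 32 (1985).
\bibitem{LM} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and Applications, I, Springer, 1972.
\bibitem{Na} T. Nagano, Linear differential systems with singularities and an application to transitive Lie algebras, J. Math. Soc. Japan 18 (1966).
\bibitem{Sh} M. A. Shubin, Pseudodifferential Operators and Spectral Theory, 2nd ed., Springer, 2001.
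\bibitem{Ta} L. Tartar, H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).
\end{thebibliography}
\end{document}
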